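\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fom}{\mathscr{F}_\omega}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{question}[thmbibl]{Question}
\newtheorem{newopen}{Open problem}

\title{Recognizing constant functions through nonlocal functionals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Gobbino and N.~Picenni proved that a question of H.~Brezis and R.~Ignat, on recognizing constant functions from integrals of their difference quotients, has a positive answer for bounded functions that are approximately differentiable almost everywhere. We give a short proof of this theorem, based on the inequality $a^2\geq 2ab-b^2$ and on the theorems of Fubini and Fatou. The proof uses neither boundedness nor differentiability, and applies to every locally integrable function.

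We also give a brief version of their counterexample for measurable functions. It shows that $L^1$ cannot be replaced by $L^p$ with $p<1$.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 26A30, 26A45, 46E35.
\end{abstract}

\section{Introduction}

This paper deals with integral conditions that force a function to be constant. The model result is due to H.~Brezis~\cite{brezis}, and originates in his work with J.~Bourgain and P.~Mironescu~\cite{BBM}. Throughout, ``constant'' means equal to a constant almost everywhere, and $\Leb$ is the Lebesgue measure on $\re$.

\begin{thmbibl}[{see \cite[Proposition~2]{brezis}}]
Let $\Omega\subseteq\re^d$ be open and connected, and let $p\geq 1$. Every measurable function $u:\Omega\to\re$ with
\[
\iint_{\Omega\times\Omega}\frac{|u(y)-u(x)|^p}{|y-x|^{p+d}}\,dx\,dy<+\infty
\]
is constant.
\end{thmbibl}

Brezis asked what happens when the $p$-th power of the difference quotient is replaced by another function of it. This leads to the functional
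\[
\Fom(u,\Omega):=\iint_{\Omega\times\Omega}\omega\left(\frac{|u(y)-u(x)|}{|y-x|}\right)\frac{dx\,dy}{|y-x|^d},
\]
where
\begin{equation}\label{hp:P}
\omega:[0,+\infty)\to[0,+\infty)\ \text{ is continuous, and }\ \omega(\mu)>0\quad\forall\mu>0.
\end{equation}

\paragraph{\textmd{\emph{Previous literature}}}

R.~Ignat~\cite{ignat} showed that finiteness of $\Fom(u,\Omega)$ forces $u$ to be constant when $u\in W^{1,1}(\Omega)$, and also when $\omega$ grows at least linearly at infinity. On the other hand, if $\omega(0)=0$, then a single jump on a bounded interval has finite energy unless
\begin{equation}\label{hp:I}
\int_1^{+\infty}\frac{\omega(\mu)}{\mu^2}\,d\mu=+\infty.
\end{equation}
He therefore raised the following question.

\begin{question}[{see \cite[Open Question~1]{ignat}}]\label{Q}
Let $\omega$ satisfy \eqref{hp:P} and \eqref{hp:I}, and let $\Omega$ be open and connected. Does $\Fom(u,\Omega)<+\infty$ imply that $u$ is constant?
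\end{question}

M.~Gobbino and N.~Picenni~\cite{GP} obtained two answers.
\begin{itemize}
\item (Positive answer, see \cite[Theorem~1.3]{GP}). The implication holds if $u\in L^\infty(\Omega)$ and $u$ is approximately differentiable almost everywhere.

\item (Negative answer, see \cite[Theorem~1.1]{GP}). It fails for general measurable functions, even if $u'=0$ almost everywhere and $\omega$ grows faster than every power of the logarithm.
\end{itemize}

Most of~\cite{GP} is devoted to the positive answer, and we are not aware of any other proof of it. The cases $u\in L^\infty$ and $u\in L^1$ were left open there.

\paragraph{\textmd{\emph{Our results}}}

Our main purpose is to give a short proof of the positive answer. The argument yields the following stronger statement.

\begin{thm}[Locally integrable functions]\label{thm:main}
Let $\omega$ satisfy \eqref{hp:P} and \eqref{hp:I}, let $\Omega\subseteq\re^d$ be a connected open set, and let $u\in L^1_{\loc}(\Omega)$ be non-constant.

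Then $\Fom(u,\Omega)=+\infty$.
\end{thm}

This contains \cite[Theorem~1.3]{GP} and the corollaries in that paper on functions with bounded variation and on bounded functions. Two consequences require no summability of $u$. The first is \cite[Corollary~1.6]{GP}, while the second appears to be new.

\begin{cor}[Measurable functions]\label{cor:meas}
In Theorem~\ref{thm:main} it is enough that $u:\Omega\to\re$ be measurable and non-constant, provided that in addition either
\begin{enumerate}
\item[(i)] $\omega$ is nondecreasing, or
\item[(ii)] $\liminf_{\mu\to+\infty}\omega(\mu)/\sqrt{\mu}>0$.
\end{enumerate}
\end{cor}

We also recover the negative answer, in a form that shows that the exponents $1$ in Theorem~\ref{thm:main} and $1/2$ in Corollary~\ref{cor:meas} are optimal.

\begin{thm}[Counterexample]\label{thm:counter}
For every $\theta\in(0,1/2)$ there exist a function $\omega$ satisfying \eqref{hp:P}, \eqref{hp:I}, $\omega(0)=0$ and $\omega(\mu)\geq\mu^\theta$ for all $\mu\geq 0$, and a non-constant measurable function $u:(0,1)\to\re$ with $\Fom(u,(0,1))<+\infty$.

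Moreover, $u$ is locally constant outside a closed null set, and $u\in L^p((0,1))$ for every $p\in(0,1)$.
\end{thm}

Together, these statements settle Open problems~1, 2 and~3 of~\cite{GP}, with the growth condition in the first one read at infinity.

\paragraph{\textmd{\emph{Overview of the technique}}}

We take two ideas from~\cite{GP}. One is the reduction to dimension one by sections. The other is to study the maps
\[
\varphi_t(x):=x-t\,u(x),
\]
which identify two points exactly when the difference quotient of $u$ between them is $1/t$. In~\cite{GP} such pairs are counted on each level set of $\varphi_t$. This requires a distinction of cases according to the approximate derivative, a Lusin-type $C^1$ approximation, a fine analysis of level sets, and two disintegrations of measures.

We replace all of this by one $L^2$ estimate. Informally, we transport a bump $\zeta$ with $\|\zeta\|_2=1$ by $\varphi_t$, and smooth the result. The squared $L^2$ norm of the resulting density is a double integral over pairs $(x,y)$. If $u$ is not constant, then for a suitable $\zeta$, and possibly after changing the sign of $u$, this integral is at least $1+ct$ for small $t$. The pairs whose difference quotient is close to zero, negative, or very large contribute at most about~$1$. The excess $ct$ must therefore come from the remaining pairs, and after an integration in $t$ these are controlled by $\Fom$.

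Averaging the $L^2$ norms of the projections of a planar measure (here carried by the graph of $u$) is a classical device from R.~Kaufman's proof of Marstrand's projection theorem; see~\cite{kaufman} and \cite[Theorem~9.7]{mattila}. In that setting the $1$-energy of the measure is finite. Here it need not be, and the point is to separate the contribution of the diagonal without differentiating $u$. No result from the papers quoted above is used in our proofs.

\paragraph{\textmd{\emph{Structure of the paper}}}

Section~\ref{sec:key} contains the $L^2$ estimate. In section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}, and then its corollary. Section~\ref{sec:counter} is devoted to the counterexample, and section~\ref{sec:open} to two remaining questions.

\section{Overlap vs energy}\label{sec:key}

Let $I\subseteq\re$ be an open interval, and let $u:I\to\re$ be measurable. Let $\zeta\in C^1_c(I)$ be nonnegative with $\int\zeta^2=1$, and extend it by zero to $\re$. We call \emph{overlap} the continuous function
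\begin{equation}\label{defn:P}
P(t):=\int_I\zeta(x)\,\zeta(x-t\,u(x))\,dx,
\end{equation}
and we note that $P(0)=1$.

\begin{prop}[Overlap vs energy]\label{prop:key}
If $\omega$ satisfies \eqref{hp:P}, then for all $0<\alpha<\beta$
\[
2\int_\alpha^\beta\omega\left(\frac1t\right)\frac{P(t)-1}{t}\,dt\leq\|\zeta\|_\infty^2\,\Fom(u,I).
\]
\end{prop}

\begin{proof}
We may assume that $\Fom(u,I)<+\infty$. For $x\neq y$ we write
\[
R=R(x,y):=\frac{u(y)-u(x)}{y-x},
\qquad\text{so that}\qquad
\varphi_t(y)-\varphi_t(x)=(y-x)(1-tR).
\]
Let $\chi_\ep$ be the function equal to $1/\ep$ in $[-\ep/2,\ep/2]$ and to $0$ elsewhere, and let
\[
K_\ep(r):=(\chi_\ep*\chi_\ep)(r)=\frac1\ep\max\left\{1-\frac{|r|}{\ep},0\right\}.
\]
This kernel has integral $1$, is a nonincreasing function of $|r|$, and vanishes for $|r|\geq\ep$.

\paragraph{\textmd{\emph{Step 1: all pairs}}}
Fix $t\in[\alpha,\beta]$, and set
\[
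\rho(z):=\int_I\zeta(x)\,\chi_\ep(z-\varphi_t(x))\,dx.
\]
The mean of $\zeta$ on the interval with center $\varphi_t(x)$ and length $\ep$ is at least $\zeta(\varphi_t(x))-\|\zeta'\|_\infty\,\ep/2$. By Fubini's theorem, this gives $\int_\re\rho\zeta\geq P(t)-L\ep/2$, where $L:=\|\zeta'\|_\infty\|\zeta\|_1$. Using Fubini's theorem again, and then $\rho^2\geq2\rho\zeta-\zeta^2$, we find
\begin{equation}\label{est:all}
\iint_{I^2}\zeta(x)\zeta(y)\,K_\ep\big((y-x)(1-tR)\big)\,dx\,dy
=\int_\re\rho^2
\geq 2P(t)-1-L\ep.
\end{equation}

\paragraph{\textmd{\emph{Step 2: discarding the extreme slopes}}}
Fix $\lambda\in(0,1)$, and set
\[
S:=\left\{(x,y)\in I^2:\ x\neq y,\ \ \frac{1-\lambda}{\beta}\leq R(x,y)\leq\frac{2}{\alpha}\right\}.
\]
Outside $S$ we have either $tR<1-\lambda$ or $tR>2$, and in both cases $|1-tR|\geq\lambda$. Hence the contribution of $I^2\setminus S$ to the double integral in \eqref{est:all} is at most
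\[
\iint_{\re^2}\frac{\zeta(x)^2+\zeta(y)^2}{2}\,K_\ep\big(\lambda(y-x)\big)\,dx\,dy=\frac1\lambda.
\]
It follows that, for every $t\in[\alpha,\beta]$,
\begin{equation}\label{est:S}
2P(t)-1-\frac1\lambda-L\ep\leq
\|\zeta\|_\infty^2\iint_S K_\ep\big((y-x)(1-tR)\big)\,dx\,dy.
\end{equation}

\paragraph{\textmd{\emph{Step 3: integration in $t$}}}
We multiply \eqref{est:S} by $w(t):=\omega(1/t)/t$ and integrate over $[\alpha,\beta]$. The right-hand side becomes $\|\zeta\|_\infty^2\iint_S G_\ep$, where
\[
G_\ep(x,y):=\int_\alpha^\beta w(t)\,K_\ep\big((y-x)(1-tR)\big)\,dt.
\]
For $(x,y)\in S$, the function $t\mapsto K_\ep((y-x)(1-tR))$ has integral $1/(R|y-x|)$ over $\re$, and its support shrinks to the point $1/R$ as $\ep\to0^+$. Since $w$ is continuous and positive on $(0,+\infty)$, we obtain
\[
\limsup_{\ep\to0^+}G_\ep(x,y)\leq\frac{w(1/R)}{R\,|y-x|}=\frac{\omega(R)}{|y-x|}
\qquad\text{and}\qquad
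G_\ep(x,y)\leq\frac{\max_{[\alpha,\beta]}w}{R\,|y-x|}.
\]
By \eqref{hp:P}, the product $R\,\omega(R)$ is bounded away from zero on $S$. Thus $G_\ep\leq C\,\omega(R)/|y-x|$ on $S$, with $C$ independent of $\ep$, and this bound is integrable because $\Fom(u,I)<+\infty$. We can therefore apply the reverse Fatou lemma as $\ep\to 0^+$, and we get
\[
\int_\alpha^\beta w(t)\left(2P(t)-1-\frac1\lambda\right)dt
\leq\|\zeta\|_\infty^2\iint_S\frac{\omega(R)}{|y-x|}\,dx\,dy
\leq\|\zeta\|_\infty^2\,\Fom(u,I).
\]
Letting $\lambda\to1^-$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and of its corollary}\label{sec:proof}

\subsection{The one-dimensional case}\label{sec:1D}

Let $u\in L^1_{\loc}(I)$ with $\Fom(u,I)<+\infty$. We show that $u$ is constant.

Take any $\zeta$ as in section~\ref{sec:key}. Since $|\zeta(x-tu(x))-\zeta(x)|\leq\|\zeta'\|_\infty|t\,u(x)|$ and $\zeta u$ is integrable, by dominated convergence we can differentiate \eqref{defn:P} at the origin:
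\[
P'(0)=-\int_I u\,\zeta\zeta'=-\frac12\int_I u\,(\zeta^2)'.
\]
If $P'(0)>0$, there exist $c>0$ and $\beta>0$ such that $P(t)-1\geq ct$ in $(0,\beta]$. Proposition~\ref{prop:key} with $\alpha\to0^+$ then gives
\[
\|\zeta\|_\infty^2\,\Fom(u,I)\geq2c\int_0^\beta\omega\left(\frac1t\right)dt
=2c\int_{1/\beta}^{+\infty}\frac{\omega(\mu)}{\mu^2}\,d\mu=+\infty,
\]
a contradiction. The same argument applied to $-u$ excludes $P'(0)<0$. By homogeneity, we conclude that $\int_I u\,(\zeta^2)'=0$ for every nonnegative $\zeta\in C^1_c(I)$.

Now let $\psi\in C^1_c(I)$. Choose a nonnegative $\eta\in C^1_c(I)$ that equals a constant $m>\|\psi\|_\infty$ on the support of $\psi$. Then $\eta\pm\psi\geq0$ and $(\eta+\psi)^2-(\eta-\psi)^2=4m\psi$, so that $\int_Iu\,\psi'=0$. Thus the distributional derivative of $u$ vanishes, and $u$ is constant.

\subsection{Extension to any dimension}\label{sec:sections}

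Let $u\in L^1_{\loc}(\Omega)$ with $\Fom(u,\Omega)<+\infty$, and choose a Borel representative of $u$. As $\Omega$ is connected, it suffices to show that $u$ is constant in each open ball $B$ with closure in $\Omega$.

For $v\in S^{d-1}$ and $z\in v^\perp$, let $u_{v,z}(s):=u(z+sv)$, defined on the (possibly empty) interval $I_{v,z}:=\{s\in\re:z+sv\in B\}$. We write $y=x+rv$ with $r\in\re$, and then $x=z+sv$. The Jacobian $|r|^{d-1}$ turns the kernel $|r|^{-d}$ into $|r|^{-1}$, and hence
\begin{equation}\label{eq:sections}
\Fom(u,B)=\frac12\int_{S^{d-1}}dv\int_{v^\perp}\Fom(u_{v,z},I_{v,z})\,dz.
\end{equation}
So almost every section has finite energy. By Fubini's theorem almost every section is also integrable, and therefore constant by section~\ref{sec:1D}.

Formula \eqref{eq:sections} also holds with $\omega(\mu)$ replaced by $\mu$, and in that case its right-hand side is zero. This means that $u(x)=u(y)$ for almost every $(x,y)\in B\times B$, which proves Theorem~\ref{thm:main}.
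\qed

\subsection{Proof of Corollary~\ref{cor:meas}}

\paragraph{\textmd{\emph{Case (i)}}}
As in~\cite{GP}, we replace $u$ by $\max\{-M,\min\{u,M\}\}$. This does not increase $\Fom$, and for large $M$ it gives a bounded non-constant function, to which Theorem~\ref{thm:main} applies.

\paragraph{\textmd{\emph{Case (ii)}}}
In section~\ref{sec:sections} the summability of $u$ served only to make the sections integrable. It is therefore enough to show that, on a bounded interval $I$, the condition $\Fom(u,I)<+\infty$ implies $u\in L^1(I)$. We adapt the elementary proofs of the fractional Sobolev inequality due to O.~Savin and E.~Valdinoci~\cite{SV} and to H.~Brezis (see~\cite{BV}).

Let $c>0$ and $\mu_0>0$ be such that $\omega(\mu)\geq c\sqrt\mu$ for $\mu\geq\mu_0$, and set $m(s):=\Leb(\{|u|>s\})$. We may assume that $m(s)>0$ for all $s$, since otherwise $u$ is essentially bounded. As $m(s)\to0$ at infinity, there exists $s_0>0$ such that
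\[
4m(s)\leq\Leb(I)
\qquad\text{and}\qquad
\frac{s}{2m(s)}\geq\mu_0
\qquad\forall s\geq s_0.
\]
Given $M>s_0$, set $f:=\min\{|u|/2,M\}$ and $N:=\int_If$.

Fix $x\in I$ with $s:=f(x)\geq s_0$, so that $|u(x)|\geq2s$. The interval $I$ contains an interval of length $2m(s)$ with one endpoint at $x$. On at least half of it $|u(y)|\leq s$, and hence $|R(x,y)|\geq s/(2m(s))$. Moreover $m(s)\leq2N/s$, because $f\geq s/2$ wherever $|u|>s$. Consequently
\[
\int_I\frac{\omega(|R(x,y)|)}{|y-x|}\,dy\geq\frac c2\sqrt{\frac{s}{2m(s)}}\geq\frac{c\,f(x)}{4\sqrt N}.
\]
Integrating over $\{f\geq s_0\}$ we find
\[
N\leq s_0\,\Leb(I)+\frac4c\,\sqrt N\,\Fom(u,I).
\]
Thus $N$ stays bounded as $M\to+\infty$, and $u\in L^1(I)$.
\qed

\section{The counterexample (proof of Theorem~\ref{thm:counter})}\label{sec:counter}

The scheme is that of \cite[section~2]{GP}: the function $u$ takes rapidly increasing values on the successive gaps of a Cantor set, and its difference quotients miss a sequence of intervals. We use a thinner Cantor set, and we obtain $\omega$ by modifying a power only inside these intervals.

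\paragraph{\textmd{\emph{Definition of $u$}}}
Set $\ell_0:=1$ and, for $n\geq1$,
\[
k_n:=10^{n!},\qquad\ell_n:=\frac{4k_n}{k_{n+1}}.
\]
Then $2\ell_n<\ell_{n-1}$ for $n\geq 1$, and $\ell_{n-1}=4k_n^{-1+1/n}$ for $n\geq2$.

We start from $[0,1]$. At step $n\geq1$ we have $2^{n-1}$ closed intervals of length $\ell_{n-1}$, and from each of them we remove a concentric open interval, leaving two closed intervals of length $\ell_n$. Let $A_n$ be the set removed at step $n$. The points that are never removed form a closed set $C$, which is null because $2^n\ell_n\to0$.

We set $u:=k_n$ on $A_n$ and $u:=0$ on $C$. This function is non-constant, it is locally constant outside $C$, and for $p\in(0,1)$
\[
\int_0^1u^p\leq k_1^p+\sum_{n\geq2}2^{n-1}\ell_{n-1}k_n^p
=k_1^p+\sum_{n\geq2}2^{n+1}k_n^{p-1+1/n}<+\infty.
\]

\paragraph{\textmd{\emph{Definition of $\omega$}}}
Let $x\in A_i$ and $y\in A_j$ with $i<j$. Then $\ell_j\leq|y-x|\leq1$ and $k_j/2\leq u(y)-u(x)\leq k_j$, so that $k_j/2\leq|R(x,y)|\leq k_{j+1}/4$. Hence, for almost every pair, $|R(x,y)|$ lies outside the open set
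\[
U:=\bigcup_{n\geq1}\left(\frac{k_n}{4},\frac{k_n}{2}\right).
\]
We define
\[
\omega(\mu):=\mu^\theta+\operatorname{dist}(\mu,\re\setminus U).
\]
This function satisfies \eqref{hp:P}, $\omega(0)=0$ and $\omega(\mu)\geq\mu^\theta$. It also satisfies \eqref{hp:I}, because each component of $U$ contributes at least $(2/k_n)^2\cdot k_n^2/64=1/16$ to the integral.

\paragraph{\textmd{\emph{Conclusion}}}
We have $\omega(|R|)=|R|^\theta$ almost everywhere, and pairs in the same $A_n$ contribute nothing. For an interval $J$ of length $\ell$,
\[
\int_Jdy\int_{\re\setminus J}\frac{dx}{|y-x|^{1+\theta}}=\frac{2\,\ell^{1-\theta}}{\theta(1-\theta)}.
\]
Since $A_j$ consists of $2^{j-1}$ intervals of length less than $\ell_{j-1}$, we deduce that
\[
\Fom(u,(0,1))\leq2\sum_{j\geq2}k_j^\theta\int_{A_j}dy\int_{\re\setminus A_j}\frac{dx}{|y-x|^{1+\theta}}
\leq\frac{8}{\theta(1-\theta)}\sum_{j\geq2}2^jk_j^{2\theta-1+1/j}.
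\]
The last series converges because $\theta<1/2$.
\qed

\section{Open problems}\label{sec:open}

Proposition~\ref{prop:key} holds for all measurable functions, and in dimension one summability enters only when we differentiate the overlap. The function of section~\ref{sec:counter} is not in weak $L^1$, since $k_n\Leb(A_n)\to+\infty$. So our results do not decide the borderline case.

\begin{newopen}[Weak summability]
Let $u:(a,b)\to\re$ be measurable with $\sup_{s>0}s\,\Leb(\{|u|>s\})<+\infty$. Does Question~\ref{Q} have a positive answer for $u$?
\end{newopen}

Corollary~\ref{cor:meas} and Theorem~\ref{thm:counter} identify the critical power growth of $\omega$. They do not give the full characterization requested in \cite[Problem~1]{ignat}.

\begin{newopen}[Admissible weights]
Among the functions $\omega$ that satisfy \eqref{hp:P} and \eqref{hp:I}, determine those for which Question~\ref{Q} has a positive answer for every measurable $u$.
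\end{newopen}

\begin{thebibliography}{9}

\bibitem{BBM}
J.~Bourgain, H.~Brezis, P.~Mironescu.
Another look at Sobolev spaces.
In \emph{Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{brezis}
H.~Brezis.
How to recognize constant functions. Connections with Sobolev spaces.
\emph{Russian Math. Surveys} \textbf{57} (2002), no.~4, 693--708.

\bibitem{BV}
C.~Bucur, E.~Valdinoci.
\emph{Nonlocal Diffusion and Applications}.
Springer, 2016. arXiv:1504.08292.

\bibitem{GP}
M.~Gobbino, N.~Picenni.
On the characterization of constant functions through nonlocal functionals.
\emph{Commun. Contemp. Math.} (2023), doi:10.1142/S0219199722500389. arXiv:2004.00608.

\bibitem{ignat}
R.~Ignat.
On an open problem about how to recognize constant functions.
\emph{Houston J. Math.} \textbf{31} (2005), no.~1, 285--304.

\bibitem{kaufman}
R.~Kaufman.
On Hausdorff dimension of projections.
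\emph{Mathematika} \textbf{15} (1968), 153--155.

\bibitem{mattila}
P.~Mattila.
\emph{Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge University Press, 1995.

\bibitem{SV}
O.~Savin, E.~Valdinoci.
Density estimates for a nonlocal variational model via the Sobolev inequality.
\emph{SIAM J. Math. Anal.} \textbf{43} (2011), 2675--2687. arXiv:1103.6205.

\end{thebibliography}

\end{document}
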